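\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\gep}{\varepsilon}
\newcommand{\tE}{\widetilde{\mathcal E}}

\title[The conservative evolution of the Brownian excursion]
{A direct construction of the conservative evolution of the
Brownian excursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zambotti showed that the Brownian excursion with prescribed area is
invariant for a strong Feller process which solves a fourth-order
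stochastic partial differential equation with reflection. His proof
rests on the theory of Wasserstein gradient flows with log-concave
reference measure. We prove the full theorem directly, from three
elementary estimates on finite-dimensional diffusions. The
conditioning on the area is handled by a monotonicity argument, and
the Dirichlet form is identified by computing a quadratic variation.
\\ \\
\textit{Mathematics Subject Classification: 60H15, 60J65, 60J46}
\\ \\
\noindent\textit{Keywords: Brownian excursion; singular conditioning;
reflected stochastic Cahn--Hilliard equation; Dirichlet forms}
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the main
theorem of Zambotti \cite{z}. That theorem concerns the law $\nu_c$ of
the normalized Brownian excursion given that its area equals $c>0$,
and the equation
\begin{equation}\label{spde}
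\left\{\begin{array}{l}
\partial_t u=-\partial_\theta^2\left(\partial_\theta^2u+\eta\right)
+\sqrt2\,\partial_\theta\dot W,\qquad t>0,\ \theta\in[0,1],\\[4pt]
u=\partial_\theta^3u=0\quad\text{at }\theta=0,1,\qquad u_0=x,\\[4pt]
u\ge0,\qquad \eta\ge0,\qquad \int u\,d\eta=0,
\end{array}\right.
\end{equation}
where $\dot W$ is a space-time white noise. It says that a gradient
form in $L^2(\nu_c)$ is closable, that its closure generates a strong
Feller process, and that this process is a weak solution of
\eqref{spde}.

The second-order analogue of \eqref{spde} was solved by Nualart and
Pardoux \cite{nupa} by means of the maximum principle, which fails
here. Debussche and Zambotti \cite{deza} solved the fourth-order
equation with Neumann conditions, where the invariant measure has a
density with respect to a Gaussian law. With Dirichlet conditions this
is no longer so, and $\eta$ is expected to have infinite mass near the
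endpoints. The proof in \cite{z} studies the linear equation, then a
penalized equation by means of \cite{dpr}. It takes the Dirichlet
form, the strong Feller property, the Markov process and the
convergence to that process from the work of Ambrosio, Savar\'e and
Zambotti \cite{asz} on gradient flows of the entropy in Wasserstein
space. (For a recent closability theorem for log-concave measures on
Banach spaces, see \cite{clos}.)

We use none of these results. We approximate \eqref{spde} by ordinary
stochastic differential equations on spaces of polynomials, and pass
to the limit by compactness. Three observations keep the argument
short.
\begin{enumerate}
\item A Brownian bridge with area $s$ can be realized as an increasing
function of $s$. Hence a limit theorem integrated over the area
implies the same theorem, with moment bounds, for each fixed area.
\item A solution with positive area is positive somewhere. A single
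test function then bounds $\theta(1-\theta)\eta$ up to the boundary,
path by path.
\item Once the limit is known to solve \eqref{spde}, its quadratic
variation identifies its Dirichlet form. Closability is a by-product,
and no integration by parts formula for $\nu_c$ is needed.
\end{enumerate}

Several ingredients are borrowed. The formula for $\nu_c$ and the
lowering of the wall to $-\alpha$ come from \cite{z}. The combination
of penalization, time reversal \cite{lyzh} and a uniform strong Feller
bound is the scheme of \cite{deza}, and the second observation is a
quantitative relative of \cite[Lemma 4.2]{deza}. Limits of monotone
gradient systems are studied in \cite{z06}, and smooth
finite-dimensional diffusions are also the starting point of
\cite{asz}. Tightness by time reversal is by now a standard device;
see \cite{lltz,llz} for recent uses. The polynomial expansion of the
Brownian bridge is that of \cite{flo}.

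\section{The main results}

\subsection{The excursion with prescribed area}

Let $C_0$ be the space of continuous functions on $[0,1]$ vanishing at
$0$ and $1$, with the uniform norm. We write $\langle\cdot,\cdot\rangle$
for the scalar product of $L^2(0,1)$, $\overline x:=\langle x,1\rangle$
for the area of $x$, and $[x]$ for its H\"older seminorm of exponent
$1/3$. The functions
\[
\ba(\theta):=6\theta(1-\theta),\qquad
\ba_*(\theta):=18\big(9\theta(1-\theta)-2\big)^+
\]
have area $1$, and $\ba_*$ is a rescaled copy of $\ba$ carried by
$[1/3,2/3]$.

Let $e$ be the normalized Brownian excursion. Let $v$ be the process
on $[0,1]$ such that $(v_\theta)_{\theta\le1/3}$ and
$(v_{1-\theta})_{\theta\le1/3}$ are independent Brownian meanders of
length $1/3$, joined on $[1/3,2/3]$ by a Brownian bridge. For $s\in\R$
and $\omega\in C_0$ put
\begin{gather*}
V^s:=v+(s-\overline v)\,\ba_*,\qquad
R(\omega):=\exp\Big(-\tfrac32(\omega_{2/3}-\omega_{1/3})^2\Big),\\
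\mu(\omega):=\int_0^{1/3}(\omega_r+\omega_{1-r})\,dr
+\frac{\omega_{1/3}+\omega_{2/3}}6 ,
\end{gather*}
and define a finite measure $M_s$ on $C_0$ by
\[
M_s(\Phi):=27\sqrt{\frac6{\pi^3}}\
\E\Big[\Phi(V^s)\,R(V^s)\exp\big(-162(\mu(V^s)-s)^2\big)\,
1_{\{V^s\ge0\}}\Big].
\]

\begin{theorem}\label{static}
The function $p(s):=M_s(1)$ is the density of $\overline e$. It is
continuous, zero on $(-\infty,0]$ and positive on $(0,\infty)$. The
measures $\nu_c:=M_c/p(c)$, $c>0$, form a regular conditional
distribution of $e$ given $\overline e$. The support of $\nu_c$ in
$C_0$ is $\{x\in C_0:x\ge0,\ \overline x=c\}$.
\end{theorem}

\subsection{The Hilbert space}

For $h\in L^2(0,1)$ let $Jh(\theta):=\int_0^\theta(h-\overline h)$.
Let $H$ be the completion of $L^2(0,1)$ for the scalar product
\[
(h,k)_H:=\overline h\,\overline k+\langle Jh,Jk\rangle .
\]
Integrating by parts, one sees that this is the space $H$ of \cite{z}.
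We write $\|\cdot\|$ for its norm and set
\[
H_c:=\{h\in H:\overline h=c\},\qquad
K_c:=\text{closure in $H$ of }\{h\in L^2(0,1):h\ge0,\ \overline h=c\}.
\]
By Theorem \ref{static}, $K_c$ is the support of $\nu_c$ in $H$. The
space $C^1_b(H_c)$ consists of the bounded Fr\'echet differentiable
functions $f$ on $H_c$ whose gradient $\nabla f:H_c\to H_0$ is bounded
and continuous.

\subsection{Weak solutions}

Let $\mathbb X:=C([0,\infty);H_c)\cap C((0,\infty);C_0)$. This is a
Polish space for locally uniform convergence in both senses.

\begin{definition}\label{sol}
A weak solution of \eqref{spde} from $x\in K_c$ is a triple
$(u,\eta,W)$ on a complete filtered probability space, where $W$ is an
$(\cF_t)$-Brownian sheet, $u$ is adapted and, almost surely:
\begin{enumerate}
\item $u\in\mathbb X$, $u_0=x$, and $u_t\ge0$ for $t>0$;
\item $\eta$ is a positive measure on $(0,\infty)\times(0,1)$ with
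$\int u\,d\eta=0$, and $\int_s^t\!\int\ba\,d\eta<\infty$ for
$0<s\le t<\infty$;
\item for $0<s\le t$ and $h\in C^4([0,1])$ with $h'=h''=0$ at $0$ and
$1$,
\[
\langle u_t-u_s,h\rangle=-\int_s^t\langle u_r,h''''\rangle\,dr
-\int_s^t\!\!\int h''\,d\eta-\sqrt2\int_s^t\!\!\int h'\,dW .
\]
\end{enumerate}
\end{definition}

It is convenient to test with $k=-h''$, which belongs to
\[
\cT:=\{k\in C^2([0,1]):\ k(0)=k(1)=0,\ \overline k=0\}.
\]
We have $Jk=-h'$, so that $\langle u_t-u_s,h\rangle=(u_t-u_s,k)_H$.
Also $\int_s^t\!\int h'\,dW=\langle W_t-W_s,k\rangle$, where
$W_t:=W(t,\cdot)$. Thus (3) says that for all $k\in\cT$
\begin{equation}\label{weak}
\int_s^t\!\!\int k\,d\eta=\Lambda_{s,t}(k):=
(u_t-u_s,k)_H-\int_s^t\langle u_r,k''\rangle\,dr
+\sqrt2\,\langle W_t-W_s,k\rangle .
\end{equation}
The processes $\langle W_t,k\rangle$, $k\in\cT$, are Brownian motions
with covariance
\begin{equation}\label{cov}
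\E[\langle W_t,k\rangle\langle W_t,l\rangle]=t\,(k,l)_H .
\end{equation}

\subsection{The dynamics}

\begin{theorem}\label{main}
Let $c>0$.
\begin{itemize}
\item[(a)] The form
\[
\cE(f,g):=\int(\nabla f,\nabla g)_H\,d\nu_c,\qquad f,g\in C^1_b(H_c),
\]
is closable in $L^2(\nu_c)$, and its closure is a symmetric Dirichlet
form. For $t>0$ its semigroup $P_t$ maps $L^\infty(\nu_c)$ into
$C_b(K_c)$, and
\begin{equation}\label{feller}
|P_tf(x)-P_tf(y)|\le\frac{\|f\|_\infty}{\sqrt{2t}}\,\|x-y\|,
\qquad x,y\in K_c .
\end{equation}
\item[(b)] For every $x\in K_c$ there is a weak solution $(u,\eta,W)$
of \eqref{spde} such that $u$ has the law $\bbP_x$ of the Markov
process with semigroup $(P_t)$ started at $x$.
\item[(c)] $\nu_c(P_tf)=\nu_c(f)$ for all $f\in C_b(K_c)$ and $t\ge0$.
\end{itemize}
\end{theorem}

\subsection{Remarks on the statements}

Theorems \ref{static} and \ref{main} contain Theorems 2.1 and 2.3 of
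\cite{z}, numbered as in the first arXiv version. In (b) the initial
datum need not be continuous. When $x\in C_0$, as the definition of a
solution in \cite{z} requires, the boundary condition also holds at
$t=0$. Pathwise uniqueness is left open in \cite{z}, and we do not
address it.

\section{Conditioning on the area}

\subsection{Classical facts}

Let $\beta$ be a standard Brownian bridge. Put
$T_sx:=x+(s-\overline x)\ba$ and $\beta^s:=T_s\beta=\beta^0+s\ba$.
We shall use the following facts.
\begin{itemize}
\item[(B1)] The area $\overline\beta$ has the density $g$ of
$N(0,1/12)$. It is independent of $\beta^0$, because
$\E[\beta_\theta\overline\beta]=\ba(\theta)/12$.

\item[(B2)] For $\alpha>0$ we have
$z_\alpha:=\bbP(\beta\ge-\alpha)=1-\exp(-2\alpha^2)$. Let $b^\alpha$
be $\beta$ conditioned on this event. Then $b^\alpha+\alpha$ and $e$
are three-dimensional Bessel bridges, from $\alpha$ to $\alpha$ and
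from $0$ to $0$ respectively \cite[\S XI.3, \S XII.4]{reyo}. So they
can be realized as $|\mathbf b+\ell|$ and $|\mathbf b|$, where
$\mathbf b$ is a Brownian bridge in $\R^3$ and $\ell$ is a random
affine function with $|\ell(0)|=|\ell(1)|=\alpha$. Consequently
$b^\alpha\to e$ in law as $\alpha\to0$, each moment of $[b^\alpha]$ is
bounded for $\alpha\le1$, and the support of $e$ is
$\{x\in C_0:x\ge0\}$.

\item[(B3)] A Brownian motion on $[0,1/3]$ stays above $-\alpha$ with
probability $q_\alpha\sim\alpha\sqrt{6/\pi}$. Conditioned on this
event, it converges in law to the meander as $\alpha\to0$ \cite{dim}.

\item[(B4)] If $Y$ is a Gaussian element of $C_0$ and
$D\subset C_0\times\R$ is closed and convex, then
$s\mapsto\bbP((Y,s)\in D)$ is log-concave \cite{borell}.
\end{itemize}

\subsection{Proof of Theorem \ref{static}}

\begin{lemma}\label{disint}
For all bounded Borel $\Phi:C_0\to\R$ and $f:\R\to\R$,
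\[
\E[\Phi(e)f(\overline e)]=\int_\R M_s(\Phi)\,f(s)\,ds .
\]
\end{lemma}

\begin{proof}
We may assume that $\Phi$ and $f$ are continuous. Replace the two
meanders in the definition of $v$ by Brownian motions. By the Markov
property, the law of $\beta$ has density $\sqrt3R$ with respect to the
law of the resulting process. Let $v^\alpha$ be that process with both
Brownian motions conditioned to stay above $-\alpha$. Then
\[
\E[\Phi(b^\alpha)]=\sqrt3\,\frac{q_\alpha^2}{z_\alpha}\,
\E\Big[(\Phi R)(v^\alpha)\,1_{\{\min_{[1/3,2/3]}v^\alpha\ge-\alpha\}}\Big].
\]
The minimum of a Brownian bridge has no atoms, so (B2) and (B3) give
\[
\E[\Phi(e)]=\frac{3\sqrt3}\pi\,\E\big[(\Phi R)(v)\,1_{\{v\ge0\}}\big].
\]
Apply this to $\Phi(x)f(\overline x)$ and condition on the two
meanders. By (B1), rescaled to $[1/3,2/3]$, the area $\overline v$ is
then independent of $V^0$ and has density
$\frac{18}{\sqrt{2\pi}}\exp(-162(\mu(v)-s)^2)$. Since
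$v=V^0+\overline v\,\ba_*$ and $\mu(v)=\mu(V^s)$, integration over
$\overline v=s$ gives the formula.
\end{proof}

The next result completes the proof of Theorem \ref{static}. It also
provides all that we shall need about $\nu_c$. We denote by
$\nu_c^\alpha$ the law of $\beta^c$ conditioned on
$\{\beta^c\ge-\alpha\}$.

\begin{prop}\label{mono}
The function $p$ and the support of $\nu_c$ are as described in
Theorem \ref{static}. Moreover, for $c>0$ and $\alpha\to0$,
\[
\nu_c^\alpha\to\nu_c\ \text{ weakly in }C_0,\qquad
\limsup_{\alpha\to0}\int[x]^q\,\nu_c^\alpha(dx)<\infty
\quad\text{for all }q\ge1 .
\]
\end{prop}

\begin{proof}
For Borel $\Phi\ge0$ put
\[
G_\alpha^\Phi(s):=z_\alpha^{-1}\,
\E\big[\Phi(\beta^c)\,1_{\{\beta^s\ge-\alpha\}}\big].
\]
Since $\ba\ge0$, \emph{this is a nondecreasing function of $s$}. We
have $\nu_c^\alpha(\Phi)=G^\Phi_\alpha(c)/G^1_\alpha(c)$ and, by (B1),
\begin{equation}\label{integr}
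\int f\,G_\alpha^\Phi\,g\,ds
=\E\big[\Phi(T_cb^\alpha)\,f(\overline{b^\alpha})\big]
\qquad\text{for Borel }f\ge0 .
\end{equation}
Let $\Phi$ be continuous with values in $[0,1]$, and set
$G^\Phi(s):=M_s(\Phi\circ T_c)/g(s)$. This function is
right-continuous, because $V^s$ is continuous and nondecreasing in
$s$. By \eqref{integr}, (B2) and Lemma \ref{disint}, the measures
$G_\alpha^\Phi g\,ds$ converge weakly to $G^\Phi g\,ds$. Using test
functions concentrated just to the right of $s'$ and of $s$, we get
\[
G^\Phi(s')\le\liminf_{\alpha\to0}G_\alpha^\Phi(s)
\le\limsup_{\alpha\to0}G_\alpha^\Phi(s)\le G^\Phi(s),\qquad s'<s .
\]
So $G^\Phi$ is nondecreasing, and $G_\alpha^\Phi\to G^\Phi$ at its
continuity points.

\emph{Positivity and support.} By definition $M_c$ is carried by the
closed set $S:=\{x\in C_0:x\ge0,\ \overline x=c\}$. Suppose that
$\Phi(x)>0$ for some $x\in S$. The open set
$\{y:\Phi(T_cy)>0,\ \overline y<c\}$ contains $\lambda x$ for
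$\lambda<1$ close to $1$, so it meets the support of $e$. Hence
\[
\frac{M_c(\Phi)}{g(c)}=G^\Phi(c)\ge\int_{-\infty}^cG^\Phi g\,ds
=\E\big[\Phi(T_ce)\,1_{\{\overline e<c\}}\big]>0 .
\]
Thus $p(c)>0$, and the support of $\nu_c$ is $S$.

\emph{Continuity.} The function $\log G^1=\log(p/g)$ is finite and
right-continuous on $(0,\infty)$. Outside a countable set it is the
limit of the functions $\log G^1_\alpha$, which are concave by (B4).
So it is concave, and hence continuous, on $(0,\infty)$. For $s\le0$
we have $p(s)=0$, because $V^s$ has area $s$ and $V^s_{1/3}>0$. By
right-continuity at $0$, $p$ is continuous on $\R$.

\emph{Convergence.} The nondecreasing functions $G^\Phi$ and
$G^{1-\Phi}$ have the continuous sum $G^1$, so they are continuous.
Therefore $\nu_c^\alpha(\Phi)\to G^\Phi(c)/G^1(c)=\nu_c(\Phi)$.

\emph{Moments.} Take $\Phi=[\,\cdot\,]^q$ and $f=1_{[c,\infty)}$ in
\eqref{integr}. By monotonicity,
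\[
G_\alpha^\Phi(c)\,\bbP(\overline\beta\ge c)
\le\E\big[[T_cb^\alpha]^q\big].
\]
The right-hand side is bounded by (B2), and
$G_\alpha^1(c)\to G^1(c)>0$.
\end{proof}

\section{The finite-dimensional equation}\label{fd}

From now on $c>0$ is fixed. Let $(L_j)_{j\ge0}$ be the orthonormal
Legendre polynomials on $[0,1]$ and $\psi_j(\theta):=\int_0^\theta L_j$.
Then $\psi_1$ is a multiple of $\ba$, and $(\psi_j)_{j\ge2}$ is a basis
of the space $\cP$ of polynomials belonging to $\cT$. By Weierstrass'
theorem $\cP$ is dense in $\cT$ for the $C^2$ norm, and hence it is
dense in $H_0$. For $N\ge2$ let
\[
\cP_N:=\operatorname{span}(\psi_2,\dots,\psi_N),\qquad
E_N:=c\ba+\cP_N,
\]
with the Euclidean structure induced by $H$. Let $\pi_N:H_c\to E_N$ be
the orthogonal projection, so that $\pi_Nx\to x$ for all $x\in H_c$.

Define $F$ by $F=0$ on $[0,\infty)$, $F'(0)=0$ and $F''(r)=\exp(1/r)$
for $r<0$. For $\alpha>0$ consider the potential
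\[
U(x):=\frac12\int_0^1(x')^2\,d\theta+N\int_0^1F(x+\alpha)\,d\theta,
\qquad x\in E_N .
\]
It is smooth and convex, with bounded derivatives of each order
$\ge2$. Let $\gamma_{N,\alpha}$ be the probability measure on $E_N$
with density proportional to $\exp(-U)$.

Given a Brownian sheet $W$, define $B_t\in\cP_N$ by
$(B_t,k)_H=-\langle W_t,k\rangle$ for $k\in\cP_N$. By \eqref{cov}, $B$
is a standard Brownian motion in $\cP_N$. For $x\in H_c$ let $u(x)$ be
the solution of
\begin{equation}\label{sde}
du_t=-\nabla U(u_t)\,dt+\sqrt2\,dB_t,\qquad u_0=\pi_Nx .
\end{equation}
For $k\in\cP_N$ we have
$(\nabla U(y),k)_H=-\langle y,k''\rangle+N\langle F'(y+\alpha),k\rangle$.
Hence \eqref{weak} holds for all $k\in\cP_N$, with
\begin{equation}\label{etaN}
\eta(dt,d\theta):=-NF'(u_t(\theta)+\alpha)\,dt\,d\theta .
\end{equation}
This measure is positive and vanishes on $\{u>0\}$.

As for any smooth potential of this kind, \eqref{sde} defines a Markov
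process on $E_N$ which is reversible for $\gamma_{N,\alpha}$. Its
semigroup, denoted in this section by $Q_t$, preserves $C_b^\infty$
and solves Kolmogorov's equation. We need three estimates. They are
well known (see \cite[\S4.7]{bgl} for the second and \cite{lyzh} for
the third), and we include the proofs.

\begin{lemma}\label{three}
Let $x,y\in E_N$ and $t>0$.
\begin{itemize}
\item[(i)] $\|u_t(x)-u_t(y)\|\le\|x-y\|$ almost surely.
\item[(ii)] $|Q_tf(x)-Q_tf(y)|\le\|f\|_\infty\|x-y\|/\sqrt{2t}$ for
bounded Borel $f$.
\item[(iii)] Let $u_0$ have law $\gamma_{N,\alpha}$ and be independent
of $W$. If $f$ is smooth with bounded gradient and $q\ge1$, then
\[
\E|f(u_t)-f(u_0)|^q\le
\E\Big|\sqrt2\int_0^t(\nabla f(u_s),dB_s)_H\Big|^q .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The noise cancels in the difference, and $\nabla U$ is monotone.

(ii) It suffices to consider $f\in C_b^\infty$. By (i) and the
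semigroup property, $\|\nabla Q_tf\|\le Q_s\|\nabla Q_{t-s}f\|$ for
$s\le t$. It\^o's formula gives
$f(u_t)=Q_tf(x)+\sqrt2\int_0^t(\nabla Q_{t-s}f(u_s),dB_s)_H$. Therefore
\[
\|f\|_\infty^2\ge2\int_0^tQ_s\big(\|\nabla Q_{t-s}f\|^2\big)(x)\,ds
\ge2t\,\|\nabla Q_tf(x)\|^2 .
\]

(iii) Let $L$ be the generator. The stochastic integral in the
statement equals $Z:=f(u_t)-f(u_0)-\int_0^tLf(u_s)\,ds$. By
reversibility, $Z':=f(u_0)-f(u_t)-\int_0^tLf(u_s)\,ds$ has the same
law as $Z$. Finally $f(u_t)-f(u_0)=(Z-Z')/2$.
\end{proof}

\section{Choice of the stationary measures}

\begin{lemma}\label{diag}
There are $N_n\to\infty$ and $\alpha_n\to0$ such that
$\nu_n:=\gamma_{N_n,\alpha_n}$ converges to $\nu_c$ weakly in $C_0$,
and $\sup_n\int[x]^{36}\,\nu_n(dx)<\infty$.
\end{lemma}

\begin{proof}
Let $(\xi_j)$ be independent standard normal variables. By the
It\^o--Nisio theorem \cite{itni}, $\sum_{j\ge0}\xi_j\psi_j$ converges
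uniformly, almost surely, to a Brownian motion. Removing the terms
$j=0,1$, we may therefore take $\beta^c=\lim_NY_N$, where
$Y_N:=c\ba+\sum_{j=2}^N\xi_j\psi_j$. Since
$\int_0^1(Y_N')^2=12c^2+\sum_{j=2}^N\xi_j^2$, we have
\[
\gamma_{N,\alpha}(\Phi)=\frac{\E[\Phi(Y_N)\,w_N]}{\E[w_N]},\qquad
w_N:=\exp\Big(-N\int_0^1F(Y_N+\alpha)\,d\theta\Big).
\]
For all but countably many $\alpha$ we have
$\bbP(\min\beta^c=-\alpha)=0$. For such $\alpha$,
$w_N\to1_{\{\beta^c\ge-\alpha\}}$ almost surely, and so
$\gamma_{N,\alpha}\to\nu_c^\alpha$ weakly. Moreover
$Y_N=\E[\beta^c\,|\,\xi_2,\dots,\xi_N]$, so Jensen's inequality gives
$\E[[Y_N]^{36}w_N]\le\E[[\beta^c]^{36}w_N]$. Thus
\[
\limsup_{N\to\infty}\int[x]^{36}\,d\gamma_{N,\alpha}
\le\int[x]^{36}\,d\nu_c^\alpha .
\]
Proposition \ref{mono} and a diagonal argument conclude the proof.
\end{proof}

We now take $(N,\alpha)=(N_n,\alpha_n)$ in Section \ref{fd}. We write
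$u^n(x)$ for the solution of \eqref{sde}, $\hat u^n$ for the stationary
solution, and $P_t^nf(x):=\E f(u^n_t(x))$ for $x\in H_c$. Since
$\pi_N$ is a contraction, (i) and (ii) of Lemma \ref{three} hold for
all $x,y\in H_c$.

\section{Tightness}

\begin{prop}\label{tight}
For each $x\in K_c$ the laws of $u^n(x)$ are tight in $\mathbb X$.
Every limit in law $u$ satisfies, almost surely, $u_0=x$ and $u_t\ge0$
for all $t>0$.
\end{prop}

\begin{proof}
We start with the stationary processes. Let $\theta\in[0,1]$ and
$0<r\le1$. Choose a smooth probability density $\chi$ on $[0,1]$,
carried by $[\theta-r,\theta+r]$, with
$\|\chi'\|_{L^2}\le Cr^{-3/2}$. Then
$|y(\theta)-\langle y,\chi\rangle|\le r^{1/3}[y]$ for $y\in C_0$, and
\[
|\langle k,\chi\rangle|=|\langle Jk,\chi'\rangle|\le Cr^{-3/2}\|k\|,
\qquad k\in\cP .
\]
By Lemma \ref{diag}, and by Lemma \ref{three}(iii) with
$f=\langle\cdot,\chi\rangle$,
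\[
\big(\E|\hat u^n_t(\theta)-\hat u^n_s(\theta)|^{36}\big)^{1/36}
\le C\big(r^{1/3}+r^{-3/2}|t-s|^{1/2}\big).
\]
For $|t-s|\le1$ we take $r=|t-s|^{1/4}$. Using Lemma \ref{diag} again
for the increments in space, we obtain
\[
\E|\hat u^n_t(\theta)-\hat u^n_s(\sigma)|^{36}
\le C\big(|t-s|+|\theta-\sigma|\big)^3 .
\]
By Kolmogorov's criterion, $(\hat u^n)$ is tight in $C([0,T];C_0)$ for
every $T$.

Now let $x\in K_c$ and $r>0$, and let $D$ be the open ball of $H_c$
with centre $x$ and radius $r$. Since $x$ is in the support of
$\nu_c$, there is $\lambda=\lambda(r)>0$ with $\nu_n(D)\ge\lambda$ for
large $n$. We compare $u^n(x)$ with $u^n(y)$ and average over $y$ with
respect to $\nu_n(\,\cdot\,|D)\le\lambda^{-1}\nu_n$. Let
$\Gamma\subset C([0,T];C_0)$ be a Borel set and $t>0$. Lemma
\ref{three}(i) gives, for the distance of $C([0,T];H)$,
\begin{equation}\label{t1}
\bbP\big(\operatorname{dist}(u^n(x),\Gamma)>r\big)
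\le\lambda^{-1}\,\bbP(\hat u^n\notin\Gamma).
\end{equation}
Lemma \ref{three}(ii) with $f(y)=\bbP(u^n(y)\notin\Gamma)$, the Markov
property and the invariance of $\nu_n$ give
\begin{equation}\label{t2}
\bbP\big(u^n_{t+\cdot}(x)\notin\Gamma\big)
\le\lambda^{-1}\,\bbP(\hat u^n\notin\Gamma)+r/\sqrt{2t}.
\end{equation}

Choose first $r$ small, and then $\Gamma$ compact and large. Then
\eqref{t2} gives tightness in $C([t,t+T];C_0)$. Likewise \eqref{t1}
gives tightness in $C([0,T];H_c)$, since in a Polish space it is
enough to find, for each $r>0$, a compact set whose $r$-neighbourhood
has probability close to $1$ \cite[Theorem 3.2.2]{ek}.

Finally take $\Gamma=\{w:w_0\ge-\gep\}$ in \eqref{t2}. Here
$\bbP(\hat u^n\notin\Gamma)\to0$ by Lemma \ref{diag}, so that
$\bbP(\min u_t<-\gep)\le r/\sqrt{2t}$ for all $r,\gep>0$. Hence
$u_t\ge0$ almost surely for each $t>0$, and for all $t>0$ at once by
continuity. Also $u_0=\lim_n\pi_{N_n}x=x$.
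\end{proof}

\section{Construction of weak solutions}

\begin{prop}\label{exist}
Let $x\in K_c$. Every limit point of the laws of $u^n(x)$ is the law
of $u$ for some weak solution $(u,\eta,W)$ of \eqref{spde}.
\end{prop}

\begin{proof}
By Proposition \ref{tight} and Skorokhod's theorem, along a
subsequence there are copies $(u^n,W^n)$ of $(u^n(x),W)$ converging
almost surely in $\mathbb X\times C([0,\infty)\times[0,1])$ to a pair
$(u,W)$. The increments of $W^n$ after time $t$ are independent of the
past of $(u^n,W^n)$, and this property passes to the limit. So $W$ is
a Brownian sheet for the completed filtration of $(u,W)$. It remains
to construct $\eta$, which we do path by path.

Define $\eta^n$ and $\Lambda^n$ from $(u^n,W^n)$ by \eqref{etaN} and
\eqref{weak}. For $0<s\le t$ and $k\in\cT$ we have
$\Lambda^n_{s,t}(k)\to\Lambda_{s,t}(k)$. The limit is continuous in
$(s,t)$, and in $k$ for the $C^2$ norm. Consider the measures
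$m^n:=\ba\,\eta^n$ on $(0,\infty)\times[0,1]$. If $u>0$ on a compact
set, then $m^n$ vanishes on that set for large $n$.

\emph{Step 1: compactness.} Let $t_0>0$. Since
$\overline{u_{t_0}}=c>0$, we have $u>0$ on some $I\times O$, where $I$
is a compact interval around $t_0$ and $O\subset(0,1)$ is a compact
interval of positive length. Choose a polynomial $q$ with $q\ge1$ on
$[0,1]\setminus O$ and $\langle\ba,q\rangle=0$. (Approximate a
continuous function orthogonal to $\ba$ and equal to $2$ outside $O$,
then subtract a small constant.) Then $\ba q\in\cP$, and for
$[s,t]\subset I$ and large $n$
\[
m^n([s,t]\times[0,1])\le\int_s^t\!\!\int q\,dm^n
=\Lambda^n_{s,t}(\ba q)\longrightarrow\Lambda_{s,t}(\ba q).
\]
So $(m^n)$ is relatively compact for vague convergence on
$(0,\infty)\times[0,1]$. Let $m$ be a limit point. It vanishes on
$\{u>0\}$. By the last display and the continuity of $\Lambda$, it
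gives no mass to any set $\{t\}\times[0,1]$. Therefore
\begin{equation}\label{meq}
\int_{[s,t]\times[0,1]}\frac k\ba\,dm=\Lambda_{s,t}(k),
\qquad 0<s\le t,
\end{equation}
for $k\in\cP$, where $k/\ba$ is extended continuously to $[0,1]$.
Since $\|k/\ba\|_\infty\le\|k'\|_\infty$, this holds for all $k\in\cT$
by density.

\emph{Step 2: no mass at the endpoints.} Take $\chi\in C^2([0,\infty))$
vanishing on $[1,\infty)$, with $\chi(0)=0$, $\chi'(0)=6$ and
$\int\chi=0$. For $\gep\le1/2$ the function
$k_\gep(\theta):=\gep\chi(\theta/\gep)$ belongs to $\cT$. As
$\gep\to0$, $k_\gep/\ba$ converges boundedly to $1_{\{0\}}$. On the
other hand $k_\gep\to0$ uniformly, and
\[
\sup_{r\in[s,t]}|\langle u_r,k_\gep''\rangle|
\le\|\chi''\|_{L^1}\sup_{[s,t]\times[0,\gep]}|u|\longrightarrow0,
\]
because $u$ is continuous and $u_r(0)=0$. So
$\Lambda_{s,t}(k_\gep)\to0$, and \eqref{meq} gives
$m([s,t]\times\{0\})=0$. The endpoint $1$ is treated in the same way.
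Thus $\eta:=m/\ba$ satisfies \eqref{weak} and condition (2) of
Definition \ref{sol}.

\emph{Step 3: measurability.} With $I,O$ as in Step 1, take
$\kappa\in C^2$ carried by $O$ with $\overline\kappa=1$. For
$\varphi\in C_c^2(0,1)$ and $[s,t]\subset I$, \eqref{weak} gives
$\int_s^t\!\int\varphi\,d\eta
=\Lambda_{s,t}(\varphi-\overline\varphi\kappa)$. Hence the limit point
$m$ is unique. So $\eta$ is the almost sure vague limit of the
$\eta^n$, and in particular it is a random measure.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The Markov process}

Let $\bbP^n_x$ be the law of $u^n(x)$ on $C([0,\infty);H_c)$, and let
$X$ be the coordinate process. By Proposition \ref{tight} we may pass
to a subsequence along which $\bbP^n_x$ converges for all $x$ in a
countable dense subset of $K_c$. Lemma \ref{three}(i) then yields a
weakly continuous family $(\bbP_x)_{x\in K_c}$ such that
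\begin{equation}\label{conv}
\bbP^n_{x_n}\to\bbP_x\qquad\text{whenever }H_c\ni x_n\to x\in K_c .
\end{equation}
By Proposition \ref{exist}, $\bbP_x$ is the law of a weak solution
from $x$. In particular $X$ stays in $K_c$. \emph{Define}
$P_tf(x):=\E_xf(X_t)$; we shall see in Subsection \ref{ident} that
this is the semigroup of $\cE$.

Let $f,g\in C_b(H_c)$. By \eqref{conv}, $P^n_tf(x_n)\to P_tf(x)$
whenever $x_n\to x\in K_c$. With Skorokhod's theorem and dominated
convergence, this allows us to let $n\to\infty$ in
\[
\E^n_x[\Psi f(X_{s+t})]=\E^n_x[\Psi\,P^n_tf(X_s)],\qquad
\nu_n(g\,P^n_tf)=\nu_n(f\,P^n_tg),
\]
where $\Psi$ is a bounded continuous function of $(X_r)_{r\le s}$. So
$(\bbP_x)$ is a Markov family and $P_t$ is symmetric with respect to
$\nu_c$. Taking $g=1$ gives (c).

Lemma \ref{three}(ii) gives \eqref{feller} for continuous $f$, and
hence for bounded Borel $f$. If $f=0$ $\nu_c$-a.e., then $P_tf=0$
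$\nu_c$-a.e.\ by invariance, and so everywhere on the support $K_c$ by
continuity. Thus $P_t$ maps $L^\infty(\nu_c)$ into $C_b(K_c)$, and the
semigroup on $L^2(\nu_c)$ determines every $\bbP_x$.

Since paths are continuous, $(P_t)$ is strongly continuous on
$L^2(\nu_c)$. Like any such symmetric Markov semigroup, it is
generated by a symmetric Dirichlet form
\cite[Lemma 1.3.4, Theorem 1.4.1]{fot}, namely
\[
\tE(f,f):=\lim_{t\downarrow0}\frac1t\,\nu_c(f^2-fP_tf)
=\lim_{t\downarrow0}\frac1{2t}\,\E_{\nu_c}\big[(f(X_t)-f(X_0))^2\big].
\]
Its domain $D(\tE)$ is the set where the limit is finite. This is a
Hilbert space for the norm $(\tE(f,f)+\nu_c(f^2))^{1/2}$.

\subsection{Identification of the Dirichlet form}\label{ident}

It remains to show that $\tE$ is the closure of $\cE$. Let $\cC$ be
the space of functions $f(x)=\varphi((x,k_1)_H,\dots,(x,k_d)_H)$ with
$d\ge1$, $\varphi\in C_b^\infty(\R^d)$ and $k_i\in\cP$.

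\begin{lemma}\label{qv}
If $f\in\cC$, then $f\in D(\tE)$ and $\tE(f,f)=\cE(f,f)$.
\end{lemma}

\begin{proof}
Lemma \ref{three}(iii) with $q=2$ gives
$\nu_n(f^2-fP^n_tf)\le t\,\nu_n(\|\nabla f\|^2)$. Letting $n\to\infty$
and then $t\to0$, we get $\tE(f,f)\le\cE(f,f)$.

For the converse, let $(u,\eta,W)$ be a weak solution such that $u$
has law $\bbP_x$. By \eqref{weak}, for $k\in\cP$ the continuous
adapted process $(u_t,k)_H+\sqrt2\langle W_t,k\rangle$ has finite
variation on $[1,2]$. By \eqref{cov} and It\^o's formula, $f(u_t)$ is
a semimartingale on $[1,2]$ with quadratic variation
$2\int_1^2\|\nabla f(u_t)\|^2dt$. Thus for every $x\in K_c$
\[
S_j:=\sum_{i=j}^{2j-1}\big(f(X_{(i+1)/j})-f(X_{i/j})\big)^2
\longrightarrow2\int_1^2\|\nabla f(X_t)\|^2\,dt
\]
in $\bbP_x$-probability as $j\to\infty$. The same then holds under
$\bbP_{\nu_c}$. By stationarity and Fatou's lemma,
\[
2\,\tE(f,f)=\lim_{j\to\infty}\E_{\nu_c}[S_j]\ge2\,\cE(f,f).\qedhere
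\]
\end{proof}

Let $D_0$ be the closure of $\cC$ in $D(\tE)$. For a bounded Lipschitz
function $f$ on $H_c$ set $f_N(x):=\E f(\pi_Nx+\zeta_N)$, where
$\zeta_N\in\cP_N$ has a smooth density and $\|\zeta_N\|\le1/N$. Then
$f_N\in\cC$, $f_N\to f$ boundedly and pointwise, and $\|\nabla f_N\|$
is at most the Lipschitz constant of $f$. By Lemma \ref{qv}, $(f_N)$
is bounded in $D_0$. By weak compactness, $f\in D_0$. This has two
consequences.

First, let $f\in C^1_b(H_c)$. Then also $\nabla f_N\to\nabla f$
boundedly and pointwise. By Lemma \ref{qv}, $(f_N)$ is a Cauchy
sequence in $D_0$, and $\tE(f,f)=\cE(f,f)$. So $\cE$ is the
restriction of the closed form $\tE$ to $C_b^1(H_c)$. Hence it is
closable, and its closure has domain $D_0$.

Second, let $f\in L^\infty(\nu_c)$ and $t>0$. By \eqref{feller},
$P_tf$ is bounded and Lipschitz on $K_c$, so it extends to such a
function on $H_c$. Hence $P_tf\in D_0$. By the spectral theorem, $P_t$
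is bounded from $L^2(\nu_c)$ to $D(\tE)$, so $P_tf\in D_0$ for all
$f\in L^2(\nu_c)$. By the same theorem, $P_tf\to f$ in $D(\tE)$ as
$t\to0$ when $f\in D(\tE)$. Therefore $D_0=D(\tE)$.

Thus the closure of $\cE$ is the Dirichlet form $\tE$, and its
semigroup is $(P_t)$. Assertions (a), (b) and (c) now follow from the
previous subsection. \qed

\begin{thebibliography}{99}

\bibitem{asz} L. Ambrosio, G. Savar\'e, L. Zambotti (2009),
\emph{Existence and stability for Fokker--Planck equations with
log-concave reference measure}, Probab. Theory Related Fields
\textbf{145}, 517--564.

\bibitem{bgl} D. Bakry, I. Gentil, M. Ledoux (2014), \emph{Analysis
and Geometry of Markov Diffusion Operators}, Springer.

\bibitem{borell} C. Borell (1974), \emph{Convex measures on locally
convex spaces}, Ark. Mat. \textbf{12}, 239--252.

\bibitem{clos} \emph{Closability of Dirichlet forms and Rademacher's
theorem for log-concave measures in Banach spaces} (2026), preprint,
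arXiv:2612.16454.

\bibitem{dpr} G. Da Prato, M. R\"ockner (2002), \emph{Singular
dissipative stochastic equations in Hilbert spaces}, Probab. Theory
Related Fields \textbf{124}, 261--303.

\bibitem{deza} A. Debussche, L. Zambotti (2007), \emph{Conservative
stochastic Cahn--Hilliard equation with reflection}, Ann. Probab.
\textbf{35}, 1706--1739.

\bibitem{dim} R.T. Durrett, D.L. Iglehart, D.R. Miller (1977),
\emph{Weak convergence to Brownian meander and Brownian excursion},
Ann. Probab. \textbf{5}, 117--129.

\bibitem{ek} S.N. Ethier, T.G. Kurtz (1986), \emph{Markov Processes:
Characterization and Convergence}, Wiley.

\bibitem{flo} J. Foster, T. Lyons, H. Oberhauser (2020), \emph{An
optimal polynomial approximation of Brownian motion}, SIAM J. Numer.
Anal. \textbf{58}, 1393--1421.

\bibitem{fot} M. Fukushima, Y. Oshima, M. Takeda (1994),
\emph{Dirichlet Forms and Symmetric Markov Processes}, de Gruyter.

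\bibitem{itni} K. It\^o, M. Nisio (1968), \emph{On the convergence of
sums of independent Banach space valued random variables}, Osaka J.
Math. \textbf{5}, 35--48.

\bibitem{lltz} C. Labb\'e, B. Laslier, F. Toninelli, L. Zambotti
(2024), \emph{Convergence of dynamical stationary fluctuations},
arXiv:2404.18803.

\bibitem{llz} C. Labb\'e, T. Le Guerch, L. Zambotti (2026), \emph{From
skew to reflected SPDEs}, arXiv:2609.13014.

\bibitem{lyzh} T.J. Lyons, W.A. Zheng (1988), \emph{A crossing
estimate for the canonical process on a Dirichlet space and a
tightness result}, Ast\'erisque \textbf{157--158}, 249--271.

\bibitem{nupa} D. Nualart, E. Pardoux (1992), \emph{White noise driven
quasilinear SPDEs with reflection}, Probab. Theory Related Fields
\textbf{93}, 77--89.

\bibitem{reyo} D. Revuz, M. Yor (1999), \emph{Continuous Martingales
and Brownian Motion}, third edition, Springer.

\bibitem{z06} L. Zambotti (2006), \emph{Convergence of approximations
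of monotone gradient systems}, arXiv:math/0603474.

\bibitem{z} L. Zambotti (2008), \emph{A conservative evolution of the
Brownian excursion}, Electron. J. Probab. \textbf{13}, 1096--1119;
arXiv:0711.1068.

\end{thebibliography}
\end{document}
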